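\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\epsilon}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\Cert}{\mathrm{Cert}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\poly}{\mathrm{poly}}

\title{Learnability in Valiant's model over arbitrary domains:\\
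A characterization via counting refutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the model of Valiant's 1984 paper, a learner sees positive examples, asks membership queries, and must output a hypothesis with no false positives. Hanneke, Mehrotra, Velegkas and Zampetakis [2026] characterized learnability in this model over finite domains and left the case of arbitrary domains open. We resolve their problem: a class is learnable if and only if it has finite VC dimension and a bounded number of queries suffices to certify half of any finite set of positive points. The proof counts the patterns in which random subsamples can refute a list of hypotheses. It also gives a gap theorem: in a class of dual VC dimension $d^*$, the cost of certifying $n$ points is either $O(\log n)$ or always at least $n/d^*$. Over the Boolean cube, we show that every learnable class of VC dimension $d$ can be learned with polynomially many queries and $O((d+\log(1/\delta))/\eps)$ examples, which is optimal in the worst case.
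\end{abstract}

\section{Introduction}

The model defined in Valiant's paper~\cite{Val84} differs from the PAC model that later became standard. There is a known class $\cH \subseteq 2^X$ and an unknown target $h^* \in \cH$. The learner receives examples from an unknown distribution $\cD$ supported on $h^*$, and may ask whether points of its choice belong to $h^*$. With probability $1-\delta$, it must output a \emph{subset} of $h^*$ which has $\cD$-mass at least $1-\eps$. The class is \emph{learnable} if the numbers of examples and queries can be bounded in terms of $\eps$ and $\delta$ (see Section~\ref{sec:prelim} for a formal definition).

Hanneke, Mehrotra, Velegkas and Zampetakis~\cite{HMVZ26} recently began a systematic study of which classes are learnable in this sense. Say that a list of answered queries \emph{certifies} a point $x$ if every member of $\cH$ that agrees with the answers contains $x$. A \emph{query compression} of a set $S$ is an adaptive strategy which certifies all of $S$ whenever the target contains $S$. Its size is its maximum number of queries. We call $S$ \emph{realizable} if some member of $\cH$ contains it.

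\begin{theorem}[\cite{HMVZ26}]\label{thm:HMVZ}
A sequence of classes on $\zo^k$ is learnable with $\poly(k,1/\eps,1/\delta)$ examples and queries if and only if every realizable set has a query compression of size $\poly(k)$. Compressions of size $q$ give a learner using $q\cdot \widetilde O((k/\eps)\log(1/\delta))$ examples and queries.

Over an arbitrary domain, finite VC dimension of $\cH$ is necessary for learnability, and finite VC dimension of the intersection closure of $\cH$ is sufficient. Neither condition is a characterization.
\end{theorem}

Their Open Problem~1 asks for a characterization over arbitrary domains. The obstacle is overfitting. The queries which certify a sample may be any points of $X$, selected with the whole sample in view, and they need not certify a single fresh point. The factor $k=\log|X|$ in Theorem~\ref{thm:HMVZ} is the cost of naming such a query, and over an infinite domain this cost is unbounded. Uniform convergence does not apply either: even when $\VC(\cH)\le 2$, the sets certified by a single query can form a family of infinite VC dimension.\footnote{Let $X=\N\cup\{z_T : T\subseteq \N \text{ finite}\}$, and let $\cH$ consist of the sets $(\N\setminus\{y\})\cup\{z_T\}$ with $y\in\N\setminus T$. A positive answer at $z_T$ certifies exactly $T\cup\{z_T\}$.}

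\subsection{Main Result}

Define the \emph{certification number} $\kappa(\cH)$ to be the least integer $k\ge1$ such that every finite realizable set $S$ has a deterministic strategy of at most $k$ queries which certifies at least half of $S$ whenever the target contains $S$. If there is no such integer, set $\kappa(\cH)=\infty$. This parameter involves no distribution, randomness or error probability. We write $d$ for the VC dimension and $d^*$ for the dual VC dimension, each rounded up to $1$ if it is $0$. Recall that $d^*<2^{d+1}$.

\begin{theorem}[Main Result, see Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:main}
A class $\cH$ over an arbitrary domain is learnable in Valiant's model if and only if $\VC(\cH)<\infty$ and $\kappa(\cH)<\infty$. More precisely, let $\kappa=\kappa(\cH)$ and $L=\log(2\kappa d^*)$.
\begin{enumerate}
\item If $d$ and $\kappa$ are finite, then for $\eps,\delta\in(0,1/2]$ there is a learner which never outputs a false positive and uses
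\[
O\left(\frac{\kappa d^* L^2\log(1/\delta)}{\eps}\right) \text{ examples}
\quad\text{and}\quad
O\left(\kappa d L^2\log\frac1\eps\log\frac1{\eps\delta}\right)\text{ queries.}
\]
\item If some learner achieves $\eps=\delta=1/20$ with $m\ge1$ examples and at most $m$ queries, then $d\le 8m+1$ and $\kappa=O(dm^2)$.
\end{enumerate}
\end{theorem}

None of these bounds involves the size of the domain. The theorem also shows that randomness and a small chance of false positives, which the model allows, cannot make up for a lack of deterministic certificates.

Neither condition implies the other. Discs in the plane have finite VC dimension and $\kappa=\infty$ (Corollary~\ref{cor:geometry}). In the other direction, let $X$ be the set of finite subsets of $\N$, and let $\cH$ consist of the sets $\{T\in X: T\subseteq A\}$ for $A\subseteq\N$. The single query $\bigcup_{T\in S}T$ certifies any finite $S$ contained in the target, yet the singletons are shattered. So query compression alone does not characterize learnability over infinite domains.

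The idea of the proof is to certify several random halves of the sample. Suppose that many sample points are \emph{fragile}, meaning that each is omitted by a hypothesis which usually survives the queries made for the other points. Then the list of refuted hypotheses reveals a great deal about which half was certified, and so this list takes exponentially many values. A few queries in a VC class cannot produce so many. Thus few points are fragile, and an $\eps$-net argument certifies the rest.

A variant of this count shows that learnability is witnessed at a single sample size. Let $q_\cH(n)$ be the least $q$ such that every realizable set of at most $n$ points has a query compression of size at most $q$.

\begin{theorem}[Gap Theorem]\label{thm:gap}
If $\VC(\cH)<\infty$, then exactly one of the following holds.
\begin{enumerate}
\item $q_\cH(n)=O(\log n)$, and $\cH$ is learnable.
\item $q_\cH(n)\ge n/d^*$ for every $n\ge1$, and $\cH$ is not learnable.
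\end{enumerate}
\end{theorem}

As in Theorem~\ref{thm:HMVZ}, our results count examples and queries. We make no claim about running time.

\subsubsection{Improvement for Boolean Domains}

Over a finite domain, the size of the compression can be removed from the number of examples altogether.

\begin{theorem}\label{thm:finite}
Let $X$ be finite, and suppose that every realizable set has a query compression of size at most $q$, where $q\ge1$. For $\eps,\delta\in(0,1/2]$, there is a learner which never outputs a false positive and uses
\[
O\left(\frac{d+\log(1/\delta)}{\eps}\right)\text{ examples}
\quad\text{and}\quad
O\left(q\log(2|\cH|)\log\frac1\eps\right)\text{ queries.}
\]
\end{theorem}

On $\zo^k$ we have $\log|\cH|=O(qk)$, since each hypothesis is determined by the transcript which certifies it. Hence every polynomially learnable class can be learned with $\poly(k)\log(1/\eps)$ queries and only as many examples as in ordinary PAC learning. In the worst case, no learner with polynomially many queries can use fewer examples (Appendix~\ref{app:optimal}). This is progress on Open Problem~2 of~\cite{HMVZ26}, which asks for the tight sample complexity over Boolean domains. It does not settle that problem, since particular classes can need fewer examples.

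\subsubsection{Geometric Classes}

Theorem~\ref{thm:main} reduces the learnability of a geometric class to a question about finite point sets. Halfspaces were shown to be learnable in~\cite{HMVZ26}, with polynomial dependence on the dimension. In fixed dimension, we extend this to polyhedra and show that it fails for a curved boundary. The proof is in Appendix~\ref{app:geometry}.

\begin{corollary}\label{cor:geometry}
For $r\ge2$ and $t\ge1$, intersections of at most $t$ closed halfspaces in $\R^r$ have $\kappa=O_r(t^r)$ and are learnable. Closed discs in $\R^2$ are not learnable.
\end{corollary}

\subsection{Related Work}

The closest work is~\cite{HMVZ26}, to which we owe the notion of query compression and the necessity of finite VC dimension. Our Theorem~\ref{thm:lower} is an analogue, for arbitrary domains, of their passage from learners to compressions on the cube.

\subsubsection{Learning from positive examples}

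Without queries, learning with no false positives was characterized by Natarajan~\cite{Nat87}, Shvaytser~\cite{Shv90} and Kivinen~\cite{Kiv95}. A different model, in which the learner is proper, asks no queries and may err on both sides, was characterized by Ben-David, Mansouri, Mehrotra and Zampetakis~\cite{BMMZ26}.

\subsubsection{Inference dimension and sample compression}

Rivest and Sloan~\cite{RS88} studied learners which may abstain but never err. Kane, Lovett, Moran and Zhang~\cite{KLMZ17} built such learners from comparison queries using the \emph{inference dimension}. Their queries involve only sample points, so generalization follows from exchangeability. We use exchangeability as well, and we boost as they do, by discarding points whose labels are already inferred. What is new here is the treatment of queries outside the sample.

For ordinary sample compression, Moran and Yehudayoff~\cite{MY16} used the dual VC dimension to obtain bounds independent of the domain. David, Moran and Yehudayoff~\cite{DMY16} proved a dichotomy for compression size which resembles Theorem~\ref{thm:gap}. Their schemes retain sample points, so the overfitting described above does not occur. The search in Algorithm~\ref{alg:finite} is a halving algorithm with subset queries, in the tradition of Angluin~\cite{Ang88}.

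\subsubsection{Cuttings}

A strategy which certifies half of $S$ divides $\cH$ into boundedly many cells, and each relevant cell is unanimous on half of $S$. This is a one-sided form of the cuttings of Chazelle and Friedman~\cite{CF90}, and of the definable strong Erd\H{o}s--Hajnal property of Chernikov and Starchenko~\cite{CS18}. In those settings, the relation ``a cell is unanimous on $x$'' itself has finite VC dimension. We assume finite VC dimension only for $\cH$, as Bays, Kaplan and Simon~\cite{BKS21} do in their work on honest definitions.

\subsection*{Organization}

Section~\ref{sec:prelim} fixes definitions and records the standard tools. Section~\ref{sec:counting} proves the counting bounds. Section~\ref{sec:learners} builds learners and proves Theorem~\ref{thm:finite}. Section~\ref{sec:converse} extracts certificates from an arbitrary learner, completing the proofs of Theorems~\ref{thm:main} and~\ref{thm:gap}. Section~\ref{sec:conclusion} discusses what remains open.

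\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Learning Definitions}

Throughout, $\cH\subseteq 2^X$ is nonempty, and we identify a set with its indicator function. Logarithms are to base $2$. The dual VC dimension is the largest number of hypotheses on which the points of $X$ realize every membership pattern.

A \emph{strategy} $\Sigma$ is a finite binary decision tree whose internal nodes are labeled by points of $X$. Its \emph{transcript} $\Sigma(h)$ is the list of queries and answers obtained when $h$ supplies the answers. A transcript $\tau$ \emph{refutes} $g\in\cH$ if $g$ disagrees with one of its answers. We write
\[
\Cert(\tau)=\{x\in X : \tau \text{ refutes every } g\in\cH \text{ with } x\notin g\}
\]
for the set of points it certifies. Adding queries can only enlarge this set, and $\Cert(\Sigma(h))\subseteq h$ for every $h\in\cH$.

\begin{definition}[\cite{Val84,HMVZ26}]\label{def:model}
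The class $\cH$ is \emph{learnable} if for all $\eps,\delta\in(0,1)$ there are an integer $m$ and a randomized learner with the following property. For every $h^*\in\cH$ and every distribution $\cD$ supported on $h^*$, the learner receives $m$ independent examples from $\cD$, asks at most $m$ membership queries to $h^*$, and with probability at least $1-\delta$ outputs a set $\widehat h\subseteq h^*$ with $\cD(X\setminus\widehat h)\le\eps$.

We call a learner \emph{safe} if its output is always a subset of $h^*$.
\end{definition}

\begin{remark}
Since $X$ is a bare set and the outputs are arbitrary subsets of it, a measurability convention is needed. As in~\cite{BHMSY19}, we take distributions to have countable support. Likewise, a randomized learner assigns to each sequence of examples a countably supported distribution over strategies, each with an output at every leaf. This covers all learners which toss finitely many coins almost surely. We use discreteness only to ensure that events are measurable and that Claim~\ref{clm:epsnet} applies.
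\end{remark}

For every finite realizable $S$, fix once and for all a query compression $\Sigma_S$ of depth at most $q_\cH(|S|)$. Thus $S\subseteq\Cert(\Sigma_S(h))$ whenever $S\subseteq h\in\cH$.

\begin{claim}\label{clm:log}
If $\kappa=\kappa(\cH)$ is finite, then $q_\cH(n)\le\kappa(\lfloor\log n\rfloor+1)$ for all $n\ge1$.
\end{claim}

\begin{proof}
Certify half of $S$, and repeat on the points which remain uncertified. These points are determined by the transcript so far and are still contained in the target. After $\lfloor\log n\rfloor+1$ rounds, none remain.
\end{proof}

\subsection{VC Bounds and Nets}

\begin{claim}[\cite{Sau72,She72,Ass83}]\label{clm:sauer}
A set system of VC dimension at most $v\ge1$ has at most $(s+1)^v$ restrictions to a set of at most $s$ points, and at most $(es/v)^v$ if $s\ge v$. Its dual VC dimension is less than $2^{v+1}$.
\end{claim}

\begin{claim}[\cite{HW87,BEHW89}]\label{clm:epsnet}
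Let $\mathcal R$ be a family of events in a discrete probability space, of VC dimension at most $v\ge1$, and let $\theta,\delta\in(0,1)$. With probability at least $1-\delta$, a set of $O((v\log(2/\theta)+\log(1/\delta))/\theta)$ independent samples meets every event in $\mathcal R$ of probability at least $\theta$.
\end{claim}

We will apply this to spaces whose elements are runs of a strategy.

\begin{claim}\label{clm:net}
Let $d<\infty$ and $s\ge1$. Let $\Omega$ be a discrete probability space in which each $\omega$ comes with a set $Q_\omega\subseteq X$ of at most $s$ points. For $g,h\in\cH$, let $R_{g,h}\subseteq\Omega$ be an event such that whether $\omega\in R_{g,h}$ depends only on $\omega$, $g\cap Q_\omega$ and $h\cap Q_\omega$. For $\theta\in(0,1)$, there is
\[
M(\theta,s)=O\left(\theta^{-1}\log(2/\theta)\cdot d\log(2s)\right),
\]
depending only on $\theta$, $s$ and $d$, such that with probability at least $15/16$, a set of $M(\theta,s)$ independent samples meets every $R_{g,h}$ of probability at least $\theta$.
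\end{claim}

\begin{proof}
Suppose that these events shatter $v\ge d$ elements of $\Omega$. The trace of $R_{g,h}$ on those elements is determined by the restrictions of $g$ and $h$ to a fixed set of at most $vs$ points. By Claim~\ref{clm:sauer}, $2^v\le(evs/d)^{2d}$, and so $v=O(d\log(2s))$. Now apply Claim~\ref{clm:epsnet}.
\end{proof}

\section{Counting Bounds via Refutation Patterns}\label{sec:counting}

In this section, assume $d<\infty$ and fix a target $h^*\in\cH$. Given points $u_1,\dots,u_N\in h^*$, not necessarily distinct, and a set $I\subseteq[N]$, let $\tau_I$ be the transcript of $\Sigma_{\{u_i:i\in I\}}$ on $h^*$. The definition of a query compression gives:
\begin{equation}\label{eq:star}
\text{if } j\in I,\ g\in\cH \text{ and } u_j\notin g, \text{ then } \tau_I \text{ refutes } g.
\end{equation}
Our goal is to show that $\tau_I$ often refutes such a $g$ even when $j\notin I$.

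\begin{definition}
An index $j\in[N]$ is \emph{fragile} if there is $g\in\cH$ with $u_j\notin g$ such that, for a uniformly random $I\subseteq[N]\setminus\{j\}$, the transcript $\tau_I$ refutes $g$ with probability less than $1/4$.
\end{definition}

\begin{lemma}\label{lem:fragile}
Let $q\ge\max(1,q_\cH(N))$ be an integer. Any sequence $u_1,\dots,u_N\in h^*$ has at most $24\,d^*q\log(N+1)$ fragile indices.
\end{lemma}

\subsection{Refutation Patterns}

We first bound the number of ways in which a short transcript can act on a fixed list of hypotheses.

\begin{claim}\label{clm:patterns}
Let $B\subseteq[N]$, and let $g_j\in\cH$ for $j\in B$. As $\tau$ ranges over the transcripts of $h^*$ with at most $q$ queries, the set $\{j\in B:\tau\text{ refutes }g_j\}$ takes at most $(2(N+1)^{d^*}+1)^q$ values.
\end{claim}

\begin{proof}
The sets $\{j\in B:z\in g_j\}$, for $z\in X$, form a set system of VC dimension at most $d^*$. By Claim~\ref{clm:sauer}, there are at most $(N+1)^{d^*}$ of them. The set $\Delta_z=\{j\in B:g_j(z)\ne h^*(z)\}$ is one of these sets or the complement of one. Finally, the set of indices refuted by $\tau$ is the union of $\Delta_z$ over the queries $z$ of $\tau$. It is therefore a union of exactly $q$ sets, each of which is empty or some $\Delta_z$.
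\end{proof}

\subsection{Random Halves}

\begin{proof}[Proof of Lemma~\ref{lem:fragile}]
Let $B$ be the set of fragile indices, let $b=|B|$, and assume $b>0$. For each $j\in B$, fix a hypothesis $g_j$ witnessing that $j$ is fragile. Choose $I\subseteq[N]$ uniformly at random, and set
\[
R(I)=\{j\in B:\tau_I\text{ refutes }g_j\}.
\]
For $j\in B$, we have $j\notin I$ with probability $1/2$. Conditioned on this, $g_j$ is not refuted with probability at least $3/4$. Hence $\E\,|B\setminus R(I)|\ge3b/8$. Since $|B\setminus R(I)|\le b$, it follows that
\begin{equation}\label{eq:survive}
\Pr\left[\,|B\setminus R(I)|\ge b/4\,\right]\ge\frac{3/8-1/4}{1-1/4}=\frac16.
\end{equation}

On the other hand, each individual outcome in this event is very unlikely. Fix $R_0\subseteq B$ with $|B\setminus R_0|\ge b/4$. By~\eqref{eq:star}, the equality $R(I)=R_0$ forces $I$ to avoid $B\setminus R_0$, which happens with probability at most $2^{-b/4}$. By Claim~\ref{clm:patterns}, the number of possible outcomes is at most $(3(N+1)^{d^*})^q\le(N+1)^{3d^*q}$. Comparing with~\eqref{eq:survive},
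\[
\frac16\le(N+1)^{3d^*q}\cdot2^{-b/4}.
\]
Thus $b\le4\log6+12\,d^*q\log(N+1)\le24\,d^*q\log(N+1)$.
\end{proof}

\subsection{Sparse Subsamples}

For the gap theorem, we have a good compression at only one size $n$. We therefore replace random halves by $n$-element subsets of a much larger sample. For a tuple $u\in(h^*)^n$, let $\tau(u)$ be the transcript of $\Sigma_{\{u_1,\dots,u_n\}}$ on $h^*$.

\begin{lemma}\label{lem:sparse}
Suppose that $d^*q_\cH(n)<n$. There is $\theta\in(0,1)$, depending only on $n$ and $d^*$, such that for every distribution $\cD$ supported on $h^*$, the set
\[
F=\left\{x\in h^*:\text{some }g\in\cH\text{ has }x\notin g\text{ and }\Pr_{u\sim\cD^n}[\tau(u)\text{ refutes }g]<\theta\right\}
\]
satisfies $\cD(F)\le1/16$.
\end{lemma}

\begin{proof}
Let $q=\lfloor(n-1)/d^*\rfloor$, so that $q_\cH(n)\le q$ and $d^*q<n$. We can then choose $N\ge n$ so large that
\begin{equation}\label{eq:N}
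\frac{16^{-n}}{2}\binom Nn>\left(2(N+1)^{d^*}+1\right)^q.
\end{equation}
Set $\theta=16^{-n}/(2N)$, and suppose for a contradiction that $\cD(F)>1/16$. For each $x\in F$, fix a witness $g^x$.

Draw $u_1,\dots,u_N$ independently from $\cD$. Let $B=\{j:u_j\in F\}$, and put $g_j=g^{u_j}$ for $j\in B$. Call an $n$-element set $I\subseteq[N]$ \emph{clean} if $I\subseteq B$ and $\tau_I$ refutes no $g_j$ with $j\in B\setminus I$. For a fixed $I$, we have $\Pr[I\subseteq B]\ge16^{-n}$. For $j\notin I$, the point $u_j$ is independent of $\tau_I$, so the probability that $j\in B$ and $\tau_I$ refutes $g_j$ is at most $\theta$. Therefore $I$ is clean with probability at least $16^{-n}-N\theta=16^{-n}/2$.

Fix an outcome with at least $\frac12 16^{-n}\binom Nn$ clean sets. By~\eqref{eq:star}, every clean $I$ satisfies $\{j\in B:\tau_I\text{ refutes }g_j\}=I$. Distinct clean sets thus give distinct refutation patterns, and~\eqref{eq:N} contradicts Claim~\ref{clm:patterns}.
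\end{proof}

\section{Using the Counting Bounds to Build Learners}\label{sec:learners}

\subsection{Boosting Safe Learners}

A union of safe outputs is safe, so it is enough to cover a constant fraction of the distribution.

\begin{lemma}\label{lem:boost}
Let $a,a',b'\ge0$ and $b\ge1$. Suppose that for each $\delta\in(0,1/2]$ there is a safe learner which achieves error $1/2$ with probability $1-\delta$, using at most $a+b\log(1/\delta)$ examples and $a'+b'\log(1/\delta)$ queries. Then for all $\eps,\delta\in(0,1/2]$ there is a safe learner which achieves error $\eps$ with probability $1-\delta$, using
\[
O\left(\frac{a+b\log(1/\delta)}{\eps}\right)\text{ examples}
\quad\text{and}\quad
O\left(\left(a'+b'\log\frac1{\eps\delta}\right)\log\frac1\eps\right)\text{ queries.}
\]
\end{lemma}

\begin{proof}
Let $J=\lceil\log(1/\eps)\rceil$. For $j\in[J]$, put $\delta_j=2^{j-J-2}\delta$ and $w_j=a+b\log(1/\delta_j)$. We proceed in $J$ stages. Let $U_j$ be the set of points not covered by the outputs of the first $j$ stages, with $U_0=X$. In stage $j$, draw $\lceil2^{j+3}w_j\rceil$ fresh examples and keep those in $U_{j-1}$. If at least $w_j$ are kept, run the given learner with parameter $\delta_j$ on the first of them, using as many as it requires. The final output is $X\setminus U_J$.

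Condition on the first $j-1$ stages, and suppose that $\cD(U_{j-1})\le2^{-(j-1)}$. We show that $\cD(U_j)\le2^{-j}$ except with probability $2\delta_j$. This is immediate if $\cD(U_{j-1})\le2^{-j}$. Otherwise, the expected number of examples kept is at least $8w_j$. By a Chernoff bound, fewer than $w_j$ are kept with probability at most $e^{-w_j}\le\delta_j$. Given their number, the kept examples are independent draws from $\cD$ conditioned on $U_{j-1}$, a distribution supported on $h^*$. The given learner therefore halves the uncovered mass except with probability $\delta_j$.

Since $\sum_j2\delta_j\le\delta$, we have $\cD(U_J)\le\eps$ with probability at least $1-\delta$. The number of examples is
\[
O\Big(\sum_{j=1}^J2^j\big(a+b(\log(1/\delta)+J-j+2)\big)\Big)=O\big(2^J(a+b\log(1/\delta))\big),
\]
and the number of queries is at most $J(a'+b'(\log(1/\delta)+J+1))$.
\end{proof}

\begin{claim}\label{clm:weak}
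Suppose that a safe learner uses $n_0\ge1$ examples and $q_0$ queries, and that $\E\,\cD(X\setminus\widehat h)\le1/8$ for all $h^*$ and $\cD$. Then Lemma~\ref{lem:boost} applies with $a=a'=0$, $b=2n_0$ and $b'=2q_0$.
\end{claim}

\begin{proof}
By Markov's inequality, one run has error at most $1/2$ with probability at least $3/4$. Take the union of $\lceil\log(1/\delta)\rceil\le2\log(1/\delta)$ independent runs.
\end{proof}

\subsection{The Learner for Arbitrary Domains}

\begin{theorem}\label{thm:upper}
If $d$ and $\kappa=\kappa(\cH)$ are finite, then $\cH$ has a safe learner with the bounds in the first item of Theorem~\ref{thm:main}.
\end{theorem}

Recall that $L=\log(2\kappa d^*)$. For a large absolute constant $C$, set
\[
N=\lceil C\kappa d^*L^2\rceil,\qquad q=\kappa(\lfloor\log N\rfloor+1),\qquad M=M(1/4,q),
\]
where $M(\cdot,\cdot)$ is as in Claim~\ref{clm:net}. By Claim~\ref{clm:log}, $q\ge q_\cH(N)$. Since $\log(N+1)=O(L+\log C)$, we can fix $C$ so that
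\begin{equation}\label{eq:choice}
24\,d^*q\log(N+1)\le N/16.
\end{equation}
With this choice, $q=O(\kappa L)$ and $M=O(dL)$.

\begin{algorithm}[ht]
\caption{CertifyHalves}\label{alg:halves}
Draw examples $u_1,\dots,u_{N-1}$.\\
Choose $I_1,\dots,I_M\subseteq[N-1]$ independently and uniformly at random.\\
For each $t\in[M]$, run $\Sigma_{\{u_i:i\in I_t\}}$ on the target to obtain $\tau_{I_t}$.\\
\Return{the set $\widehat h$ certified by the concatenation of $\tau_{I_1},\dots,\tau_{I_M}$.}
\end{algorithm}

\begin{claim}\label{clm:halves}
Algorithm~\ref{alg:halves} is safe and satisfies $\E\,\cD(X\setminus\widehat h)\le1/8$.
\end{claim}

\begin{proof}
The target is never refuted, so the algorithm is safe. Let $u_N\sim\cD$ be an independent test point. The expectation in question is $\Pr[u_N\notin\widehat h]$.

The transcript $\tau_I$ depends only on the set $\{u_i:i\in I\}$. Permuting the sequence $u_1,\dots,u_N$ therefore permutes its fragile indices. By exchangeability, Lemma~\ref{lem:fragile} and~\eqref{eq:choice}, the index $N$ is fragile with probability at most $1/16$.

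Now condition on a sequence for which $N$ is not fragile. Let $\Omega$ be the set of subsets of $[N-1]$ with the uniform distribution, and let $Q_I$ be the set of queries in $\tau_I$. For $g\in\cH$, whether $I$ lies in the event $R_g=\{I:\tau_I\text{ refutes }g\}$ depends only on $I$ and $g\cap Q_I$. Since $N$ is not fragile, $R_g$ has probability at least $1/4$ whenever $u_N\notin g$. By Claim~\ref{clm:net}, with probability at least $15/16$ the sets $I_1,\dots,I_M$ meet all of these events. In that case every hypothesis omitting $u_N$ is refuted, so $u_N\in\widehat h$. Altogether, $\Pr[u_N\notin\widehat h]\le1/16+1/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Algorithm~\ref{alg:halves} uses $O(\kappa d^*L^2)$ examples and at most $Mq=O(\kappa dL^2)$ queries. Combine Claims~\ref{clm:halves} and~\ref{clm:weak} with Lemma~\ref{lem:boost}.
\end{proof}

Using Lemma~\ref{lem:sparse} in place of Lemma~\ref{lem:fragile} gives learnability under a much weaker hypothesis.

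\begin{theorem}\label{thm:single}
If $d<\infty$ and $d^*q_\cH(n)<n$ for some $n$, then $\cH$ is learnable.
\end{theorem}

\begin{proof}
Take $\theta$ from Lemma~\ref{lem:sparse}. Draw $M(\theta,n)$ independent tuples $u\sim\cD^n$, obtain $\tau(u)$ for each, and output the set certified by all these transcripts together. This learner is safe.

Apply Claim~\ref{clm:net} to the space of tuples and the events $\{u:\tau(u)\text{ refutes }g\}$, with $Q_u$ the set of at most $n$ queries in $\tau(u)$. With probability at least $15/16$, every event of probability at least $\theta$ is met, and then every point of $h^*\setminus F$ is certified. The expected uncovered mass is thus at most $1/16+\cD(F)\le1/8$. Claim~\ref{clm:weak} and Lemma~\ref{lem:boost} finish the proof.
\end{proof}

\subsection{Fewer Examples over Finite Domains}

We now work under the hypotheses of Theorem~\ref{thm:finite}. Here a query compression can be used as a test for containment.

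\begin{claim}\label{clm:subset}
For any realizable $P\subseteq X$, one can decide with at most $q$ queries whether $P\subseteq h^*$.
\end{claim}

\begin{proof}
Run $\Sigma_P$. If $P\subseteq h^*$, then the transcript certifies $P$. If the transcript certifies $P$, then $P\subseteq h^*$, as only points of $h^*$ can be certified.
\end{proof}

\begin{algorithm}[ht]
\caption{CertifyMajority$(\delta)$}\label{alg:finite}
Draw $O(d+\log(1/\delta))$ examples, and let $V$ be the set of hypotheses containing all of them.\\
\While{true}{
Let $T=\{x_1,\dots,x_\ell\}$ be the set of points lying in at least half of the members of $V$.\\
For $0\le i\le\ell$, let $V_i=\{h\in V:x_1,\dots,x_i\in h\}$.\\
\eIf{$|V_\ell|\ge\frac34|V|$}{
Test whether $T\subseteq h^*$. If so, \Return{$T$}. If not, set $V\leftarrow V\setminus V_\ell$.
}{
Let $i$ be least with $|V_i|<\frac34|V|$, and test whether $\{x_1,\dots,x_i\}\subseteq h^*$.\\
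If so, set $V\leftarrow V_i$. If not, set $V\leftarrow V\setminus V_i$.
}
}
\end{algorithm}

\begin{claim}\label{clm:majority}
Algorithm~\ref{alg:finite} is safe, asks $O(q\log(2|\cH|))$ queries, and has error at most $1/2$ with probability at least $1-\delta$.
\end{claim}

\begin{proof}
The target always remains in $V$. In the second branch, $x_i$ is omitted by at most half of $V$, so $|V_i|\ge|V_{i-1}|-|V|/2\ge|V|/4$. In both branches, then, the tested set lies in some member of $V$, and Claim~\ref{clm:subset} applies. Moreover, every round which does not return shrinks $V$ to at most $3/4$ of its size. There are thus $O(\log(2|\cH|))$ rounds, and the returned set is contained in $h^*$.

Apply Claim~\ref{clm:epsnet} to the complements of the hypotheses, with $\theta=1/4$. With probability at least $1-\delta$, every $h$ in the initial set $V$ has $\cD(X\setminus h)<1/4$. Each point outside the returned set $T$ is omitted by more than half of the final set $V$. Therefore
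\[
\cD(X\setminus T)\le\frac{2}{|V|}\sum_{h\in V}\cD(X\setminus h)\le\frac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Claim~\ref{clm:majority}, Lemma~\ref{lem:boost} applies with $a=O(d)$, $b=O(1)$, $a'=O(q\log(2|\cH|))$ and $b'=0$.
\end{proof}

\section{From Learners to Certificates}\label{sec:converse}

\begin{theorem}\label{thm:lower}
Suppose that $\cH$ has a learner for $\eps=\delta=1/20$ which uses $m\ge1$ examples and at most $m$ queries. Then $d\le8m+1$ and $\kappa(\cH)=O(dm^2)$.
\end{theorem}

We may assume that the learner's strategies have depth at most $m$, by truncating them. A bound $d=O(m)$ was proved in~\cite{HMVZ26}. We include a short argument to keep the paper self-contained.

\begin{claim}\label{clm:vc}
$d\le8m+1$.
\end{claim}

\begin{proof}
Let $Z$ be a shattered set of size $2r$, with $r\ge1$. Choose a uniformly random $r$-element set $A\subseteq Z$. Let the target be a hypothesis whose trace on $Z$ is $A$, and let $\cD$ be uniform on $A$. Condition on the examples, which form a set $W$ of size at most $m$, and on the learner's strategy. Then $A$ is uniform among the $r$-element subsets of $Z$ containing $W$.

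The strategy has at most $2^m$ possible outputs. For the learner to succeed, one of these outputs $T$ must satisfy $|T\cap Z|\ge r/2$ and $T\cap Z\subseteq A$. For a fixed $T$ with $|T\cap Z|\ge r/2$, the inclusion has probability at most $2^{-|(T\cap Z)\setminus W|}\le2^{m-r/2}$. Hence $19/20\le2^{2m-r/2}$, which gives $r\le4m$.
\end{proof}

Now fix a nonempty finite realizable set $S$, and let $\mu$ be uniform on $S$. A \emph{seed} $\omega$ consists of a tuple $u\sim\mu^m$ together with a strategy drawn by the learner on input $u$. Let $\Gamma_\omega$ be the strategy which first queries $u_1,\dots,u_m$ and then follows the learner's strategy. It has depth at most $2m$. Write $\out_\omega(h)$ for the learner's output when $h$ answers the queries. For $h\in\cH$ with $S\subseteq h$, define
\[
G(h)=\left\{x\in S:\Pr_\omega[x\in\out_\omega(h)]\ge1/2\right\}.
\]

\begin{claim}\label{clm:good}
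If $S\subseteq h\in\cH$, then $|G(h)|\ge\frac45|S|$.
\end{claim}

\begin{proof}
The learner's guarantee for $h$ and $\mu$ gives $\E\,\mu(S\setminus\out_\omega(h))\le1/10$. Each point of $S\setminus G(h)$ is missed with probability more than $1/2$, so $\mu(S\setminus G(h))\le1/5$.
\end{proof}

\begin{claim}\label{clm:separate}
Let $S\subseteq h\in\cH$ and $x\in G(h)$. If $g\in\cH$ omits $x$, then $\Pr_\omega[\Gamma_\omega(g)\ne\Gamma_\omega(h)]\ge1/4$.
\end{claim}

\begin{proof}
We first show that
\begin{equation}\label{eq:sound}
\Pr_\omega\left[u_1,\dots,u_m\in g\text{ and }x\in\out_\omega(g)\right]\le1/20.
\end{equation}
This is clear if $\mu(g)=0$. Otherwise, condition on $u_1,\dots,u_m\in g$. The examples are then independent draws from $\mu$ conditioned on $g$. This is a valid run of the learner with target $g$, in which $x$ would be a false positive. So~\eqref{eq:sound} holds.

If $\Gamma_\omega(g)=\Gamma_\omega(h)$, then $g$ contains $u_1,\dots,u_m$, because $h$ does, and $\out_\omega(g)=\out_\omega(h)$. Hence either $x\notin\out_\omega(h)$ or the event in~\eqref{eq:sound} occurs. The probability that the transcripts are equal is thus at most $1/2+1/20$.
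\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Claim~\ref{clm:vc} gives the bound on $d$. Let $Q_\omega$ be the set of labels of all internal nodes of $\Gamma_\omega$, so that $|Q_\omega|\le4^m$. The events
\[
R_{g,h}=\{\omega:\Gamma_\omega(g)\ne\Gamma_\omega(h)\}
\]
satisfy the hypothesis of Claim~\ref{clm:net}. There is therefore a list of $M(1/4,4^m)=O(dm)$ seeds which meets every $R_{g,h}$ of probability at least $1/4$. Let $\Sigma$ run the corresponding strategies one after another. It is deterministic, has depth $O(dm^2)$, and does not depend on the target.

Let $S\subseteq h\in\cH$, let $x\in G(h)$, and let $g\in\cH$ omit $x$. By Claim~\ref{clm:separate}, some listed seed has $\Gamma_\omega(g)\ne\Gamma_\omega(h)$. At the node where these two runs diverge, $g$ disagrees with $h$, so $\Sigma(h)$ refutes $g$. Thus $\Sigma(h)$ certifies $G(h)$, which is at least half of $S$ by Claim~\ref{clm:good}.
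\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If $\cH$ is learnable, then $\kappa(\cH)<\infty$ by Theorem~\ref{thm:lower}, and so $q_\cH(n)=O(\log n)$ by Claim~\ref{clm:log}. If $\cH$ is not learnable, then $q_\cH(n)\ge n/d^*$ for all $n$ by Theorem~\ref{thm:single}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that two parameters, the VC dimension and the certification number, decide learnability in Valiant's model over every domain. In a VC class, queries tailored to one sample may say nothing about new points, but queries tailored to several random subsamples must generalize. We end with a quantitative question which our argument does not answer.

\textbf{Removing the dual VC dimension.} The number of queries in Theorem~\ref{thm:main} is polynomial in $d$ and $\kappa$, but the number of examples grows with $d^*$, which can be exponential in $d$. Theorem~\ref{thm:finite} avoids this, at the price of a factor $\log|\cH|$ in the number of queries. Since the sample complexity of related problems depends on the cardinality of the domain~\cite{BHMSY19}, we state our conjecture only for countable domains.

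\begin{conjecture}
Every learnable class over a countable domain can be learned to constant accuracy and confidence with $\poly(d,\kappa)$ examples and queries.
\end{conjecture}

By Theorem~\ref{thm:lower}, this would show that $d+\kappa$ determines the cost of learning such a class up to a polynomial.

\begin{thebibliography}{BHMSY19}

\bibitem[Ang88]{Ang88}
D.~Angluin. Queries and concept learning. \emph{Machine Learning}, 2:319--342, 1988.

\bibitem[Ass83]{Ass83}
P.~Assouad. Densit\'e et dimension. \emph{Annales de l'Institut Fourier}, 33(3):233--282, 1983.

\bibitem[BEHW89]{BEHW89}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth. Learnability and the Vapnik--Chervonenkis dimension. \emph{Journal of the ACM}, 36(4):929--965, 1989.

\bibitem[BHMSY19]{BHMSY19}
S.~Ben-David, P.~Hrube\v{s}, S.~Moran, A.~Shpilka, and A.~Yehudayoff. Learnability can be undecidable. \emph{Nature Machine Intelligence}, 1:44--48, 2019.

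\bibitem[BKS21]{BKS21}
M.~Bays, I.~Kaplan, and P.~Simon. Density of compressible types and some consequences. arXiv:2107.05197, 2021.

\bibitem[BMMZ26]{BMMZ26}
S.~Ben-David, F.~Mansouri, A.~Mehrotra, and M.~Zampetakis. Surprises in proper positive-only learning. arXiv:2606.28309, 2026.

\bibitem[CF90]{CF90}
B.~Chazelle and J.~Friedman. A deterministic view of random sampling and its use in geometry. \emph{Combinatorica}, 10(3):229--249, 1990.

\bibitem[CS18]{CS18}
A.~Chernikov and S.~Starchenko. Regularity lemma for distal structures. \emph{Journal of the European Mathematical Society}, 20(10):2437--2466, 2018.

\bibitem[DMY16]{DMY16}
O.~David, S.~Moran, and A.~Yehudayoff. Supervised learning through the lens of compression. In \emph{NIPS}, 2016.

\bibitem[HMVZ26]{HMVZ26}
S.~Hanneke, A.~Mehrotra, G.~Velegkas, and M.~Zampetakis. What is learnable in Valiant's theory of the learnable? arXiv:2605.13840, 2026.

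\bibitem[HW87]{HW87}
D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem[Kiv95]{Kiv95}
J.~Kivinen. Learning reliably and with one-sided error. \emph{Mathematical Systems Theory}, 28:141--172, 1995.

\bibitem[KLMZ17]{KLMZ17}
D.~M. Kane, S.~Lovett, S.~Moran, and J.~Zhang. Active classification with comparison queries. In \emph{FOCS}, 2017.

\bibitem[Mat92]{Mat92}
J.~Matou\v{s}ek. Efficient partition trees. \emph{Discrete \& Computational Geometry}, 8:315--334, 1992.

\bibitem[MY16]{MY16}
S.~Moran and A.~Yehudayoff. Sample compression schemes for VC classes. \emph{Journal of the ACM}, 63(3), 2016.

\bibitem[Nat87]{Nat87}
B.~K. Natarajan. On learning Boolean functions. In \emph{STOC}, 1987.

\bibitem[RS88]{RS88}
R.~L. Rivest and R.~Sloan. Learning complicated concepts reliably and usefully. In \emph{AAAI}, 1988.

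\bibitem[Sau72]{Sau72}
N.~Sauer. On the density of families of sets. \emph{Journal of Combinatorial Theory, Series A}, 13:145--147, 1972.

\bibitem[She72]{She72}
S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific Journal of Mathematics}, 41:247--261, 1972.

\bibitem[Shv90]{Shv90}
H.~Shvaytser. A necessary condition for learning from positive examples. \emph{Machine Learning}, 5:101--113, 1990.

\bibitem[Val84]{Val84}
L.~G. Valiant. A theory of the learnable. \emph{Communications of the ACM}, 27(11):1134--1142, 1984.

\end{thebibliography}

\appendix

\section{Proof of Corollary~\ref{cor:geometry}}\label{app:geometry}

We use the simplicial partition theorem. Here a simplex is relatively open and may be unbounded or of lower dimension. That is, it is the intersection of an affine subspace with at most $r+1$ open halfspaces. A hyperplane \emph{crosses} a simplex if it meets the simplex without containing it.

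\begin{theorem}[\cite{Mat92}]\label{thm:matousek}
For $r\ge2$ there is $C_r\ge1$ with the following property. Let $S\subseteq\R^r$ have $n$ points, let $s$ be an integer with $2\le s<n$, and put $\rho=n/s$. Then $S$ has a partition into sets $S_i$ with $s\le|S_i|<2s$, and there are simplices $\Delta_i\supseteq S_i$, such that every hyperplane crosses at most $C_r\rho^{1-1/r}$ of the $\Delta_i$.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
Intersections of at most $t$ halfspaces have finite VC dimension~\cite{BEHW89}, so by Theorem~\ref{thm:main} it suffices to bound $\kappa$. Let $S$ be a realizable set of $n$ points, and put $\rho_0=\lceil(4C_rt)^r\rceil$. If $n<2\rho_0$, query all of $S$. Otherwise, apply Theorem~\ref{thm:matousek} with $s=\lfloor n/\rho_0\rfloor$. Then $\rho_0\le\rho\le2\rho_0$, and there are at most $\rho$ parts. Let $P_i$ be the intersection of the closure of $\Delta_i$ with a fixed closed box containing $S$. This is a polytope with $O_r(1)$ vertices. Query all vertices of all the $P_i$, for a total of $O_r(t^r)$ queries.

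Suppose that the target contains $S$. The simplices crossed by its at most $t$ bounding hyperplanes account for at most
\[
t\cdot C_r\rho^{1-1/r}\cdot2s=2C_rtn\rho^{-1/r}\le n/2
\]
points of $S$. Any other $\Delta_i$ contains a point of the target and is crossed by none of these hyperplanes, so its closure lies in the target. All vertices of $P_i$ are then answered positively. Every hypothesis which is not refuted is convex, and so contains $P_i\supseteq S_i$. Thus at least half of $S$ is certified.

For discs, let the target be the closed unit disc, and let $\tau$ be any finite transcript of it. We claim that $\tau$ certifies no unqueried point $x$ of the unit circle. Let $\eta>0$. Every positive query $y$ has $\|y\|\le1$ and $y\ne x$, so $\|y+\eta x\|<1+\eta$. Hence some closed disc with center $-\eta x$ and radius less than $1+\eta$ contains all the positive queries. This disc omits $x$. It lies within distance $1+2\eta$ of the origin, so for small $\eta$ it also omits all the negative queries. This proves the claim. A strategy of depth $k$ therefore certifies at most $k$ points of any subset of the circle. Thus $\kappa=\infty$, and discs are not learnable by Theorem~\ref{thm:main}.
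\end{proof}

\section{Optimality of Theorem~\ref{thm:finite}}\label{app:optimal}

For $d\ge1$ and $K\ge2$, let $X=\{x_0\}\cup([d]\times[K])$. Let $\cH_{d,K}$ consist of the sets $\{x_0\}\cup\{(i,f(i)):i\in[d]\}$ for $f:[d]\to[K]$. This class has VC dimension $d$, and every realizable set is certified by querying its at most $d$ points other than $x_0$. For $K=2^{\lfloor k/2\rfloor}$, $d=\poly(k)$ and large $k$, it embeds in $\zo^k$ with all other points negative. The next claim then applies to every learner with $\poly(k)$ queries.

\begin{claim}
Let $\eps,\delta\le1/8$. A learner for $\cH_{d,K}$ which asks at most $K/10-1$ queries needs $\Omega((d+\log(1/\delta))/\eps)$ examples.
\end{claim}

\begin{proof}
Choose $f$ uniformly at random. Let $\cD$ give mass $1-4\eps$ to $x_0$ and mass $4\eps/d$ to each $(i,f(i))$. Condition on the $n$ examples and on the learner's strategy. Call a column $\{i\}\times[K]$ \emph{unseen} if it contains no example. The values of $f$ on unseen columns remain independent and uniform, and all other labels are determined.

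Follow the path on which queries in unseen columns are answered negatively and all other queries are answered correctly. Let $W$ consist of the queries in unseen columns along this path, together with one point of the resulting output in an unseen column, if there is such a point. Since $|W|\le K/10$, with probability at least $9/10$ no point of $W$ is positive. The learner then follows this path, and it either outputs a false positive or misses every unseen column. If more than $d/4$ columns are unseen, it fails in both cases.

If $n\le d/(16\eps)$, the expected number of columns seen is at most $d/4$. By Markov's inequality, more than $d/4$ columns are then unseen with probability at least $2/3$, and the learner fails with probability at least $3/5>\delta$. Hence $n>d/(16\eps)$. Also, all columns are unseen with probability $(1-4\eps)^n\ge e^{-8\eps n}$. Hence $\delta\ge\frac9{10}e^{-8\eps n}$, which gives $n=\Omega(\log(1/\delta)/\eps)$.
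\end{proof}

\end{document}
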